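\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zero}{\mathbf{0}}

\title{Large balls in highly supercritical percolation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basdevant, Enriquez, Gerin and Gou\'er\'e proved that large balls in the
planar percolation cluster look like parabolas near the axes when the
parameter is close to one. We give a short proof with explicit constants.
It compares distances with a stationary height function, and needs neither
last passage percolation nor the hydrodynamic limit of the TASEP.
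\end{abstract}

\section{Introduction}

This note is about the graph distance in bond percolation on $\Z^2$ when
closed edges are rare. Edges are independently open with probability
$p>1/2$ and closed with probability $\eps=1-p$. Let $D(x,y)$ be the length
of a shortest open path from $x$ to $y$, and write $x\leftrightarrow y$ if
it is finite. This is the first passage percolation of Hammersley and Welsh
\cite{HW}, with edge lengths in $\{1,\infty\}$.

The shape theorem of Garet and Marchand \cite{GM04} provides a norm $\mu$
on $\R^2$, invariant under the symmetries of the lattice, such that almost
surely on $\{\Zero\leftrightarrow\infty\}$,
\begin{equation}\label{eq:shape}
\lim_{\substack{|x|_1\to\infty\\ \Zero\leftrightarrow x}}
\frac{D(\Zero,x)}{\mu(x)}=1 .
\end{equation}
(In exactly this form it follows from \cite[Theorem 1.2]{GM07} and the
Borel--Cantelli lemma.) In particular, if $[z]$ denotes a lattice point
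closest to $z$,
\[
\mu_p(\lambda):=
\lim_{\substack{n\to\infty\\ \Zero\leftrightarrow[n(1,\lambda\eps)]}}
\frac{D(\Zero,[n(1,\lambda\eps)])}{n}=\mu(1,\lambda\eps).
\]

The norm $\mu$ agrees with $|\cdot|_1$ in the cone of oriented percolation,
whose lower side has slope $\eps+o(\eps)$ \cite{Durrett}. This leaves the
directions $0\le\lambda\le1$. Basdevant, Enriquez and Gerin \cite{BEG}
found that $\mu_p(0)=1+\eps/2+o(\eps)$. With Gou\'er\'e \cite{BEGG}, they
then proved that $\mu_p(\lambda)=1+\eps(1+\lambda^2)/2+O(\eps^2)$. We prove
their theorem in the following form.

\begin{theo}\label{th:main}
For all $\eps\le 1/100$ and $0\le\lambda\le1$,
\[
0\;\le\;\mu_p(\lambda)-\Big(1+\eps\,\frac{1+\lambda^2}{2}\Big)\;\le\;150\,\eps^2 .
\]
\end{theo}

The argument also recovers the non-asymptotic bound of \cite{BEGG}.

\begin{theo}\label{th:lower}
For all $p>1/2$ and $0\le\lambda\le1$,
\[
\mu_p(\lambda)\ge 2-\sqrt{(1-\eps)(1-\eps\lambda^2)} .
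\]
\end{theo}

The strategy is to build a random function $H$ on $\Z^2$, with a prescribed
vertical slope, which changes by exactly one across every open edge. Such a
function bounds distances from below. Descending along it gives a path with
very few closed edges, and hence a nearly matching upper bound. Varying the
slope produces the tangent lines of the parabola.

We owe to \cite{BEG} the link with the \emph{totally asymmetric simple
exclusion process} (TASEP). We owe to \cite{BEGG} the plan of the upper
bound: trace a path backwards, condition on the TASEP, note that the edges
it forces to be closed are not adjacent, and go around closed dual clusters.
The proof in \cite{BEGG} identifies distances in an auxiliary graph with a
TASEP started from a step, couples that TASEP with last passage percolation,
and invokes Johansson's theorem \cite{Johansson}. Here the TASEP starts in
equilibrium, where its speed is a one-step computation, and the convexity of
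$\mu$ replaces that whole chain. In addition, a single descent rule replaces
the case analysis of the geodesic, and a parity identity replaces the
topological study of cluster boundaries.

These tools are not new in themselves. The invariant measures of
Proposition~\ref{pr:stat} and their form on a ring are known
\cite{SSNI,JPS,SLM}. Combining invariant measures with convex duality is a
standard method for solvable models \cite{Sep}. The use of cycles modulo~$2$
in place of topology follows Tim\'ar \cite{Timar}. We prove what we need of
each. From percolation theory we quote only \eqref{eq:shape} and three
textbook facts \cite{Grimmett}: the infinite cluster exists and is unique,
increasing events are positively correlated, and a finite open cluster is
surrounded by a closed dual circuit.

\section{A height function driven by the TASEP}

\subsection{The height function}

Let $(H(0,j))_{j\in\Z}$ be independent of the percolation, with $H(0,0)=0$
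and increments $\pm1$. A site $(i,j)$ with $i\ge0$ is a \emph{valley} if
$H(i,j\pm1)=H(i,j)+1$ for both signs, and a \emph{peak} if
$H(i,j\pm1)=H(i,j)-1$ for both signs. A \emph{barrier} is a closed
horizontal edge whose left endpoint is a valley. We define $H$ column by
column: for $i\ge0$,
\[
H(i+1,j)=H(i,j)+
\begin{cases}
3&\text{if the edge from $(i,j)$ to $(i+1,j)$ is a barrier,}\\
1&\text{otherwise.}
\end{cases}
\]
For $i<0$ we put $H(i,j)=H(0,j)+i$. Two valleys are never vertical
neighbours, so vertical increments remain equal to $\pm1$, and:
\begin{itemize}
\item[(a)] $H$ changes by exactly one across every edge which is not a
barrier, and in particular across every open edge;
\item[(b)] the right endpoint of a barrier is a peak;
\item[(c)] a face (a unit square of $\Z^2$) has at most one barrier among
its sides.
\end{itemize}

The recursion inspects only the edges going east from a valley. This has
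the following consequence.

\begin{lem}\label{le:cond}
Given $H$, the barriers are closed, the other edges going east from a valley
are open, and all remaining edges are independently closed with
probability~$\eps$.
\end{lem}

\begin{proof}
Take two independent percolations $\omega',\omega''$, independent of
$H(0,\cdot)$, and build $H$ from $\omega'$. Let $\omega$ agree with
$\omega'$ on the edges going east from a valley, and with $\omega''$
elsewhere. The valleys of column $i$ are determined by $H(0,\cdot)$ and the
edges to the left of that column. Revealing the columns in order, we see
that $\omega$ is again a percolation independent of $H(0,\cdot)$. Its height
function is $H$, and $\omega''$ is independent of $H$.
\end{proof}

\subsection{Asymptotics in equilibrium}

Encode column $i$ by the word in the letters $+,-$ formed by its increments
$H(i,j+1)-H(i,j)$. Valleys are the occurrences of $-+$, and peaks those of
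$+-$. From one column to the next, each $-+$ is replaced by $+-$
independently with probability $\eps$. This is the discrete-time TASEP.

Fix a slope $s\in(-1,1)$. By the intermediate value theorem, there is $v$
with $0<v<(1-|s|)/2$ such that
\begin{equation}\label{eq:v}
\Big(\frac{1+s}{2}-v\Big)\Big(\frac{1-s}{2}-v\Big)=(1-\eps)v^2,
\qquad\text{that is,}\qquad v=\frac{1-s^2}{4}+\eps v^2 .
\end{equation}
Put $g(s)=2\eps v$. Then \eqref{eq:v} and $v<1/2$ give
\begin{equation}\label{eq:g}
g(s)=1-\sqrt{1-\eps(1-s^2)}\;\le\;\eps\,\frac{1-s^2}{2}+\frac{\eps^2}{2}.
\end{equation}
Let $\nu$ be the law of the stationary Markov chain on $\{+,-\}$, indexed by
$\Z$, in which two consecutive letters have the distribution
\[
\nu(-+)=\nu(+-)=v,\qquad \nu(++)=\frac{1+s}{2}-v,\qquad
\nu(--)=\frac{1-s}{2}-v .
\]
Its letters have mean $s$. Its transition matrix $Q$ has positive entries,
and \eqref{eq:v} says that $Q_{++}Q_{--}=(1-\eps)\,Q_{+-}Q_{-+}$.

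\begin{prop}\label{pr:stat}
The law $\nu$ is invariant for the TASEP.
\end{prop}

\begin{proof}
First run the dynamics on cyclic words of length $L\ge3$. Such a word $\eta$
has as many valleys as peaks, say $m(\eta)$. If it has $N_+$ letters $+$ and
$N_-$ letters $-$, give it the weight
\[
w(\eta)=\prod_{j\in\Z/L\Z}Q_{\eta_j\eta_{j+1}}
=c\,(1-\eps)^{-m(\eta)},\qquad c=Q_{++}^{N_+}Q_{--}^{N_-}.
\]
The dynamics preserves $c$. A transition into a word $\eta'$ is specified by
the set $S$ of those peaks of $\eta'$ which have just been created. This set
is arbitrary and determines the previous word $\eta$, and the transition has
probability $\eps^{|S|}(1-\eps)^{m(\eta)-|S|}$. The total weight sent to
$\eta'$ is therefore
\[
\sum_S c\,\Big(\frac{\eps}{1-\eps}\Big)^{|S|}
=c\,\Big(1+\frac{\eps}{1-\eps}\Big)^{m(\eta')}=w(\eta'),
\]
so $w$ is invariant. Once $w$ is normalized, a given window reads
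$u_0\dots u_k$ with probability
$Q_{u_0u_1}\cdots Q_{u_{k-1}u_k}\,(Q^{L-k})_{u_ku_0}/\operatorname{tr}Q^L$.
This tends to $\nu(u_0\dots u_k)$ as $L\to\infty$. The update rule is local,
so invariance passes to the limit.
\end{proof}

From now on the increments of column $0$ have law $\nu$. The same then holds
for every column $i\ge0$.

\begin{lem}\label{le:lln}
Almost surely, $H(0,j)=sj+o(|j|)$ as $|j|\to\infty$. If $(j_n)$ are integers
with $j_n/n\to z\in\R$, then $H(n,j_n)/n\to1+g(s)+sz$ in probability.
\end{lem}

\begin{proof}
The first claim is the ergodic theorem. Since $H(n,j_n)-H(n,0)$ has the law
of $H(0,j_n)$, it suffices to prove the second for $j_n=0$. Let $B_i$ be the
proportion of barriers among the edges going east from $(i,1),\dots,(i,K)$.
Then
\[
\frac1K\sum_{j=1}^K\big(H(n,j)-H(0,j)\big)=n+2\sum_{i=0}^{n-1}B_i ,
\]
and the left-hand side is within $2K$ of $H(n,0)$. The $B_i$ all have the
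same law, so
\[
\EE\Big|\frac{H(n,0)}{n}-1-2\eps v\Big|\le\frac{2K}{n}+2\,\EE|B_0-\eps v| .
\]
Let $n\to\infty$, then $K\to\infty$. The last term tends to zero by the
ergodic theorem.
\end{proof}

\section{The lower bound}

Let $x_n=[n(1,\lambda\eps)]$. By (a), $D(\Zero,x_n)\ge H(x_n)$. The event
$\{\Zero\leftrightarrow\infty,\ \Zero\leftrightarrow x_n\}$ has probability
at least $\PP(\Zero\leftrightarrow\infty)^2>0$. So \eqref{eq:shape} and
Lemma~\ref{le:lln} give
\[
\mu_p(\lambda)\ge 1+g(s)+s\lambda\eps\qquad\text{for all }|s|<1,
\]
and for $s=1$ too, by continuity of the formula in \eqref{eq:g}. Take
$s=\lambda r$ with $r=\sqrt{(1-\eps)/(1-\eps\lambda^2)}$. Then $s\in[0,1]$
and $g(s)=1-r$, whence
\[
\mu_p(\lambda)\ge 2-r(1-\eps\lambda^2)
=2-\sqrt{(1-\eps)(1-\eps\lambda^2)}\ge1+\eps\,\frac{1+\lambda^2}{2}.
\]
This proves Theorem~\ref{th:lower} and the lower bound in
Theorem~\ref{th:main}.

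\section{The upper bound}

In this section $\eps\le1/100$, and we set $\kappa=1+144\eps$.

\subsection{The construction of a descending path}

Start at $(n,0)$ and apply the following rule.
\begin{quote}
At a valley, step west, or stop if the valley is in column $0$. At any other
site, step to a vertical neighbour where $H$ is smaller (the southern one if
there is a choice).
\end{quote}
By (b), the path never uses a barrier, so every step lowers $H$ by exactly
one. In particular it is self-avoiding. Almost surely each column has
valleys arbitrarily far north and south, so the path stops, at a site
$(0,Y)$.

Call this path $\pi$. It is a function of $H$. It has $n$ horizontal edges,
and the number $V$ of its vertical edges satisfies
\begin{equation}\label{eq:V}
|Y|\le V=H(n,0)-n-H(0,Y).
\end{equation}
A horizontal edge of $\pi$ whose left endpoint is a valley is open, since it
is not a barrier. Any other horizontal edge of $\pi$ is followed by a
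vertical one. Hence, given $H$, \emph{all edges of $\pi$ but at most $2V$
are known to be open.}

\subsection{How to remove the closed edges}

The cost of repairing a path is controlled by a deterministic statement,
proved in the Appendix.

\begin{prop}\label{pr:parity}
Let $\pi$ be a self-avoiding path from $x$ to $y$. Let $U$ be the set of
faces which can be reached from a face bordering a closed edge of $\pi$ by
crossing closed edges only. If $x\leftrightarrow y$, then
$D(x,y)\le|\pi|+4|U|$.
\end{prop}

\begin{lem}\label{le:repair}
With probability at least $1/4$, $\;D\big((n,0),(0,Y)\big)\le n+\kappa V$.
\end{lem}

\begin{proof}
Condition on $H$. We may assume $V\ge1$, since otherwise $\pi$ is open.
Consider a dual circuit of length $k$, or a self-avoiding dual path of
length $k$ which begins by crossing an edge of $\pi$. By (c), it never
crosses two barriers in succession. As $\pi$ contains no barrier, at least
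half of the $k$ crossed edges are not barriers. By Lemma~\ref{le:cond}, the
$k$ edges are all closed with probability at most $\eps^{\lceil k/2\rceil}$.

Every face of $U$ is the end of a closed self-avoiding dual path which
begins by crossing an edge of $\pi$. At most $2V$ edges of $\pi$ can be
closed, and each of them begins at most $2\cdot3^{k-1}$ dual paths of length
$k$. Thus
\[
\EE\big(|U|\bigm|H\big)\le 2V\sum_{k\ge1}2\cdot3^{k-1}\eps^{\lceil k/2\rceil}
=\frac{16\,\eps V}{1-9\eps}\le18\,\eps V ,
\]
and $|U|\le36\,\eps V$ with conditional probability at least $1/2$.

If the two ends of $\pi$ are not connected, one of them lies in a finite
cluster and is surrounded by a closed dual circuit. At most $k3^k$ dual
circuits of length $k$ surround a given site, so this has conditional
probability at most $2\sum_{k\ge4}k\,(3/10)^k<1/4$. We conclude with
Proposition~\ref{pr:parity} and $|\pi|=n+V$.
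\end{proof}

We have no control on the endpoint $Y$, but convexity will make that
unnecessary. The following bound is enough.

\begin{lem}\label{le:dual}
For every $s\in(-1,1)$,
\[
\inf_{z\in\R}\big(\mu(1,z)-\kappa sz\big)\le1+\kappa g(s).
\]
\end{lem}

\begin{proof}
Fix $0<\delta\le(1-|s|)/2$. By Lemma~\ref{le:lln}, \eqref{eq:shape} and
translation invariance, the following holds with probability tending to one:
$H(n,0)\le n(1+g(s)+\delta)$ and, for all $j\in\Z$,
\[
H(0,j)\ge sj-\delta(n+|j|),\qquad
D\big((n,0),(0,j)\big)\ge\mu(n,-j)-\delta(n+|j|).
\]
For large $n$, we can thus pick an outcome for which these bounds and that
of Lemma~\ref{le:repair} all hold. Put $z=-Y/n$. By \eqref{eq:V},
\[
|z|\le V/n\le g(s)+sz+\delta(2+|z|),
\]
which forces $|z|\le4/(1-|s|)$. Moreover,
\[
\mu(1,z)\le1+\kappa V/n+\delta(1+|z|)
\le1+\kappa\big(g(s)+sz\big)+(\kappa+1)\,\delta\,(2+|z|).
\]
Since the bound on $|z|$ does not depend on $\delta$, we may let
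$\delta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
The function $z\mapsto\mu(1,z)$ is convex and even, so it is minimal at $0$.
Lemma~\ref{le:dual} with $s=0$ gives
\[
\mu(0,1)=\mu(1,0)\le1+\kappa\eps<\kappa .
\]
By the triangle inequality, the function is $\mu(0,1)$-Lipschitz. It
therefore has a supporting line at $z=\lambda\eps$ of slope $\kappa s$, for
some $|s|<1$. For this $s$, the infimum in Lemma~\ref{le:dual} is attained
at $\lambda\eps$. Using \eqref{eq:g} and $2s\lambda-s^2\le\lambda^2$, we get
\begin{align*}
\mu_p(\lambda)\le1+\kappa\big(g(s)+s\lambda\eps\big)
&\le1+(1+144\eps)\Big(\eps\,\frac{1+\lambda^2}{2}+\frac{\eps^2}{2}\Big)\\
&\le1+\eps\,\frac{1+\lambda^2}{2}+150\,\eps^2 .\qedhere
\end{align*}
\end{proof}

\subsection*{Appendix: Proof of Proposition~\ref{pr:parity}}

\begin{proof}
We regard paths as sets of edges, and add such sets modulo $2$. For a finite
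set $A$ of faces, let $\partial A$ be the set of edges bordering exactly one
face of $A$. Every vertex has even degree in $\partial A$. Conversely, a
finite set of edges with all degrees even is a sum of cycles, each bounding
the faces it encloses, so it is of the form $\partial A$.

Let $\gamma$ be an open self-avoiding path from $x$ to $y$, where we may
assume $x\ne y$. Write $\pi+\gamma=\partial A$, and set
\[
\pi'=\pi+\partial(A\cap U).
\]
This set has at most $|\pi|+4|U|$ edges. Its vertices of odd degree are $x$
and $y$, so it contains a path from $x$ to $y$. It remains to check that no
closed edge $e$ belongs to $\pi'$. By the definition of $U$, the two faces
bordering $e$ are both in $U$ or both outside it. If they are outside, $e$
belongs neither to $\pi$ nor to $\partial(A\cap U)$. If they are inside,
$e$ belongs to $\pi'$ if and only if it belongs to $\pi+\partial A=\gamma$,
and $\gamma$ is open.
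\end{proof}

\begin{thebibliography}{99}

\bibitem{BEG} A.-L. Basdevant, N. Enriquez, L. Gerin.
Distances in the highly supercritical percolation cluster.
arXiv:1111.2302 (2011).

\bibitem{BEGG} A.-L. Basdevant, N. Enriquez, L. Gerin, J.-B. Gou\'er\'e.
The shape of large balls in highly supercritical percolation.
arXiv:1305.0104 (2013).

\bibitem{Durrett} R. Durrett.
Oriented percolation in two dimensions.
\emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{GM04} O. Garet, R. Marchand.
Asymptotic shape for the chemical distance and first-passage percolation on
the infinite Bernoulli cluster.
\emph{ESAIM Probab. Stat.} 8 (2004), 169--199.

\bibitem{GM07} O. Garet, R. Marchand.
Large deviations for the chemical distance in supercritical Bernoulli
percolation.
\emph{Ann. Probab.} 35 (2007), 833--866.

\bibitem{Grimmett} G. Grimmett.
\emph{Percolation}, second edition. Springer, 1999.

\bibitem{HW} J. M. Hammersley, D. J. A. Welsh.
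First-passage percolation, subadditive processes, stochastic networks, and
generalized renewal theory.
In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965,
61--110.

\bibitem{JPS} W. Jockusch, J. Propp, P. Shor.
Random domino tilings and the arctic circle theorem.
arXiv:math/9801068 (1998).

\bibitem{Johansson} K. Johansson.
Shape fluctuations and random matrices.
\emph{Comm. Math. Phys.} 209 (2000), 437--476.

\bibitem{SSNI} M. Schreckenberg, A. Schadschneider, K. Nagel, N. Ito.
Discrete stochastic models for traffic flow.
\emph{Phys. Rev. E} 51 (1995), 2939--2949.

\bibitem{SLM} B. Scoppola, C. Lancia, R. Mariani.
On the blockage problem and the non-analyticity of the current for the
parallel TASEP on a ring.
arXiv:1409.0268 (2014).

\bibitem{Sep} T. Sepp\"al\"ainen.
Exact limiting shape for a simplified model of first-passage percolation on
the plane.
\emph{Ann. Probab.} 26 (1998), 1232--1250.

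\bibitem{Timar} \'A. Tim\'ar.
Boundary-connectivity via graph theory.
\emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\end{thebibliography}

\end{document}
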